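# Optimal noise suppression in inverse weak value based phase detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** An inverse weak value phase measurement with a tilted mirror and a Gaussian beam of width $\sigma$ loses a fraction $\sqrt{\pi/2}\,J/\sigma$ of its Fisher information to additive Gaussian noise of amplitude $J\ll\sigma$. We show that a stepped mirror and a two-lobed beam reduce this fraction to $\sqrt{\pi/2}\,(J/\sigma)e^{-\sigma^2/2J^2}$, at the same width and postselection probability. For position detection this is asymptotically optimal among all beams and couplings of the same detected width, and the least phase-averaged loss is exactly $e^{-\sigma^2/2J^2}$. The suppression remains exponential under angular jitter and diffraction. With a tilted mirror and bounded beam divergence, no readout makes the loss fall faster than $\sigma^{-2}$. When both the position and the direction of the output beam fluctuate, the step and a split detector attain the best exponent allowed by quantum mechanics.

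## I. Introduction

Aharonov, Albert, and Vaidman [1] found that postselecting a weakly measured system can move the meter much farther than any eigenvalue would, at the price of discarding most events. The effect has since become a tool of optical metrology [2,3] and is reviewed in Ref. [4]. With classical light it does not beat the shot noise limit. Its use is to place nearly all of the Fisher information in a faint beam, which helps against detector saturation and some technical noise [5,6], though not all [7].

In the *inverse weak value regime*, a known mirror tilt is used to measure an unknown phase [8]. Lyons, Howell, and Jordan [9] studied this scheme for a Gaussian beam of width $\sigma$. They showed that additive Gaussian noise of standard deviation $J$ removes a fraction

$$L\approx\sqrt{\frac{\pi}{2}}\,\frac{J}{\sigma}\tag{1}$$

of the information, and that angular jitter also becomes harmless as $\sigma$ grows. The recovery is slow, since $L=10^{-3}$ requires $\sigma\approx1250J$. Later work moved the technique onto a chip [10] and introduced a mode-ratio readout that is optimal in the absence of noise [11]. To our knowledge, the least loss possible for a beam of given size has not been determined.

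The closest general results concern the processing of a state before a noisy measurement [12–14]. Zhou, Michalakis, and Gefen [14] proved that, for a pure state and a finite-dimensional measurement with commuting elements, the best control uses only two of their common eigenstates. Ordentlich and Polyanskiy [15] proved a classical counterpart. These results suggest the two-lobed beam used below. However, they fix the measurement and place no cost on the separation of the two states, so they give no bound at a given rms width.

Here we optimize the beam, the coupling, and finally the readout. We replace Eq. (1) by an exponentially small loss and prove matching lower bounds.

The paper is arranged as follows. Sections II and III describe a general inverse weak value interferometer and its Fisher information. Section IV finds the least loss under additive noise, and Sec. V includes angular jitter and diffraction. Section VI allows arbitrary quantum readouts, first behind a tilted mirror and then for any coupling.

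## II. Inverse weak value

The meter is one transverse coordinate $x$ of a photon, with $[\hat x,\hat p]=i$, and photons are independent. Let $\chi_\pm$ be the normalized meter states that leave the two arms. They are arbitrary, so any input beam and any lossless optics are allowed. Mixed beams and upstream noise are included by purification. The states then carry a label $e$ that the detector cannot read, and integrals over $x$ include a sum over $e$.

For a relative phase $\phi$, the dark port amplitude is $\Psi=(e^{i\phi/2}\chi_+-e^{-i\phi/2}\chi_-)/2i$. We measure $\phi$ from the darkest setting, so that $\langle\chi_-|\chi_+\rangle=\cos2\kappa$ with $0<\kappa\le\pi/4$. The modes

$$a=\frac{\chi_++\chi_-}{2\cos\kappa},\qquad b=\frac{\chi_+-\chi_-}{2i\sin\kappa}\tag{2}$$

are orthonormal, and $\Psi=\sqrt{p_f}\,b_\vartheta$, where

$$b_\vartheta=b\cos\vartheta+a\sin\vartheta,\qquad \tan\vartheta=\frac{\tan(\phi/2)}{\tan\kappa},\qquad p_f=\frac{1-\cos2\kappa\cos\phi}{2}.\tag{3}$$

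The inverse weak value regime is $|\phi|\ll\kappa\ll1$, where the postselection probability is $p_f\approx\kappa^2$.

A *tilted mirror* acts on a beam $\psi$ as $\chi_\pm=e^{\pm ikx}\psi$. For a Gaussian beam of variance $\sigma^2$ we have $\cos2\kappa=e^{-2k^2\sigma^2}$, so $\kappa\approx k\sigma$.

A *stepped mirror* replaces the odd profile $kx$ by the odd profile $\kappa S$, with $S=\operatorname{sgn}x$. For a beam with a symmetric intensity profile,

$$\chi_\pm=e^{\pm i\kappa S}\psi,\qquad a=\psi,\qquad b=S\psi.\tag{4}$$

Thus $b$ is the flipped mode known from split detection [16]. If $\psi$ consists of two narrow lobes at $\pm\sigma$, the postselected mean is $\langle x\rangle\approx\sigma\phi/\kappa$. For $\kappa=k\sigma$ this is the usual amplified shift $\phi/k$.

A telescope would reduce the effect of detector noise trivially, so designs must be compared at equal size on the detector. We use the width $\bar\sigma$ defined by

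$$\bar\sigma^2=\frac12\int dx\,x^2\left(|a|^2+|b|^2\right),\tag{5}$$

with the origin at the centroid. This is the mean square size of the postselected beam, averaged over $\vartheta$. Without propagation, the step has $\bar\sigma=\sigma$, while the tilted Gaussian beam has $\bar\sigma\approx\sqrt2\,\sigma$.

## III. Fisher information

The noiseless postselected state has quantum Fisher information

$$\mathcal I_0(\phi)=4\left(\frac{d\vartheta}{d\phi}\right)^2=\frac{\sin^22\kappa}{(1-\cos2\kappa\cos\phi)^2}.\tag{6}$$

We write the information per detected event as $\mathcal I=\mathcal I_0(1-L)$ and call $L(\phi)$ the loss. For $\nu$ input photons at $\phi=0$,

$$\mathcal I_\nu=p_f\nu\,\mathcal I=\nu(1-p_f)(1-L).\tag{7}$$

Let $E(y)$ describe the noise and readout together, with outcome $y$. Put $a_\vartheta=\partial_\vartheta b_\vartheta$. Let $G(y)$ be the real $2\times2$ matrix with entries $G_{uv}=\operatorname{Re}\langle u_\vartheta|E(y)|v_\vartheta\rangle$ for $u,v\in\{a,b\}$. The outcome density is $G_{bb}$, and its $\vartheta$ derivative is $2G_{ab}$. Since $\int G_{aa}\,dy=1$,

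$$L=1-\int dy\,\frac{G_{ab}^2}{G_{bb}}=\int dy\,\frac{\det G}{G_{bb}}.\tag{8}$$

The last integrand is read as $G_{aa}$ where $G_{bb}=0$.

This integrand is also the minimum of $f^2G_{bb}-2fG_{ab}+G_{aa}$ over real $f$. Representing $E$ by an isometry $V$ followed by a projective measurement $Y$, we obtain

$$L=\inf_f\left\|f(Y)Vb_\vartheta-Va_\vartheta\right\|^2.\tag{9}$$

By truncation, bounded real functions $f$ suffice. Equation (9) is a form of the standard variational formula for the Fisher information (see, e.g., Ref. [14]).

We also consider the loss averaged over the working range. The natural weight is the Jeffreys distribution $\sqrt{\mathcal I_0}\,d\phi/2\pi=d\vartheta/\pi$, which for small $\kappa$ is a Lorentzian of half width $2\kappa$. Changing $\vartheta$ rotates $G$ and leaves its determinant fixed. The angular average of $(\lambda_1\cos^2\vartheta+\lambda_2\sin^2\vartheta)^{-1}$ is $(\lambda_1\lambda_2)^{-1/2}$, so

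$$\bar L\equiv\int_{-\pi/2}^{\pi/2}\frac{d\vartheta}{\pi}\,L=\int dy\,\sqrt{\det G}.\tag{10}$$

The quantities in our lower bounds are unchanged by this rotation. We therefore drop the subscript $\vartheta$ when deriving them, and the bounds hold at every phase.

## IV. Uncorrelated Gaussian noise

As in Ref. [9], the detector records $s=x+\xi$, where $\xi$ has the Gaussian density $g$ with zero mean and variance $J^2$. Below, $\mathbb E$ denotes an average and $z$ is a standard normal variable.

We will need the function

$$\mu(t)=\int ds\,\frac{2g(s-J\sqrt t)\,g(s+J\sqrt t)}{g(s-J\sqrt t)+g(s+J\sqrt t)}=e^{-t/2}\,\mathbb E\operatorname{sech}(\sqrt t\,z),\tag{11}$$

known as the minimum mean square error of a binary signal [17]. For large $t$, $\mu(t)\sim\sqrt{\pi/2t}\,e^{-t/2}$.

The product formula for $\cosh$ shows that $\operatorname{sech}(\sqrt t\,z)$ is log-convex in $t$. Averages preserve log-convexity, so $\mu$ is log-convex and hence convex. The average in Eq. (11) decreases with $t$, and $\mu(0)=-\mu'(0)=1$. It follows that

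$$\tfrac12\le-\mu'/\mu\le1,\qquad \mu(t)\ge1-t.\tag{12}$$

### A. Tilt and step

For the tilted Gaussian beam with $k\sigma\to0$, we have $a=\psi$ and $b=x\psi/\sigma$. If $x$ is drawn from $|\psi|^2$, then given $s$ it has mean $s\sigma^2/(\sigma^2+J^2)$ and variance $\sigma^2J^2/(\sigma^2+J^2)$. Equation (8) gives

$$L(0)=\mathbb E\,\frac{1}{1+z^2\sigma^2/J^2},\tag{13}$$

which reduces to Eq. (1) for $\sigma\gg J$. The loss comes from the region within about $J$ of the dark fringe, where the input beam is brightest.

For the step, let $P_\pm(s)$ be the normalized images of the two halves of the beam. At $\phi=0$ we have $G_{aa}=G_{bb}=(P_++P_-)/2$ and $G_{ab}=(P_+-P_-)/2$. Therefore

$$L(0)=\int ds\,\frac{2P_+P_-}{P_++P_-},\qquad \bar L=\int ds\,\sqrt{P_+P_-}.\tag{14}$$

As the beam is concentrated into narrow lobes at $\pm\sigma$, the images converge in $L^1$ to $g(s\mp\sigma)$. Both integrals are continuous under this convergence, so

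$$L(0)\to\mu(\sigma^2/J^2),\qquad \bar L\to e^{-\sigma^2/2J^2}.\tag{15}$$

A split detector is almost as good. If it assigns a photon to the wrong half with probability $P_{\rm err}$, Eq. (8) gives

$$L(0)=4P_{\rm err}(1-P_{\rm err}).\tag{16}$$

For narrow lobes $P_{\rm err}=\Pr(z>\sigma/J)$, and this loss exceeds that of Eq. (15) by a factor tending to $4/\pi$. A loss of $10^{-3}$ now needs $\sigma\approx3.5J$ instead of $1250J$.

### B. Least average loss

We now take arbitrary modes $a,b$ and set $t=\bar\sigma^2/J^2$. Counting real and imaginary parts as a further unread label, we may take both modes to be real. Define

$$K(x,x')=a(x)b(x')-a(x')b(x).\tag{17}$$

Orthonormality makes $K^2/2$ a probability density on pairs of points, with both marginals equal to $(a^2+b^2)/2$. It is the pair density of two fermions occupying these modes. We write $\mathbb E_K$ for its average, and put

$$\Delta=\frac{(x-x')^2}{4J^2},\qquad T=\frac{x^2+x'^2}{2J^2}.$$

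Then $\Delta\le T$ and $\mathbb E_KT=t$.

Abbreviate $g_x=g(s-x)$. Expanding $K^2$ shows that $\det G(s)=\mathbb E_K[g_xg_{x'}]$. Two applications of Jensen's inequality give

$$\bar L\ge\mathbb E_K\int ds\,\sqrt{g_xg_{x'}}=\mathbb E_K\,e^{-\Delta/2}\ge e^{-t/2}.$$

Equation (15) approaches this bound. Hence, over all beams and couplings of width $\bar\sigma$, and for every noise strength,

$$\boxed{\ \inf\bar L=e^{-\bar\sigma^2/2J^2}.\ }\tag{18}$$

The argument uses only that the overlap $\int ds\sqrt{g(s)g(s-d)}$ is a convex decreasing function of $d^2$. For any noise with this property, such as Laplace noise, the least average loss is the overlap at $d=2\bar\sigma$.

### C. Least loss at a fixed phase

A design tuned to one phase might do better at that phase. To bound the gain, put $r_x=f(s)b(x)-a(x)$. Equation (9) says that $L$ is the infimum of $R=\int ds\,dx\,g_xr_x^2$. For every $f$,

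$$K(x,x')=b(x)r_{x'}-b(x')r_x,\tag{19}$$

so the residuals at two points cannot both be small unless $K$ is small.

Choose weights $\omega(x,x')\ge0$ with $\int dx'\,\omega(x,x')b(x')^2\le1$, and write $\omega'=\omega(x',x)$. We use the Cauchy–Schwarz inequality in the form

$$Au^2+Bv^2\ge\frac{(|u|+|v|)^2}{1/A+1/B}.\tag{20}$$

Inserting the weights in $R$ and symmetrizing gives

$$\begin{aligned}R&\ge\frac12\int ds\,dx\,dx'\left[\omega g_x\,b(x')^2r_x^2+\omega'g_{x'}\,b(x)^2r_{x'}^2\right]\\&\ge\mathbb E_K\int ds\,\frac{g_xg_{x'}}{g_{x'}/\omega+g_x/\omega'}.\end{aligned}$$

The reflection $s\to x+x'-s$ exchanges $g_x$ and $g_{x'}$. Averaging the integrand with its reflection and using $1/u+1/v\ge4/(u+v)$, we find

$$L\ge\mathbb E_K\,\frac{\mu(\Delta)}{1/\omega+1/\omega'}.\tag{21}$$

We make two choices of weight. The first is $\omega=1$, which gives $2L\ge\mathbb E_K\mu(\Delta)$.

For the second, call a pair *split* if its points lie on opposite sides of the origin. Let $B_\pm$ be the integrals of $b^2$ over the two sides. On split pairs take $\omega=1/B_{\operatorname{sgn}x'}$, and otherwise take $\omega=0$. If one of $B_\pm$ vanishes, add a positive constant to both and let it tend to zero. Since $B_++B_-=1$, we obtain $L\ge\mathbb E_K[\mu(\Delta)\mathbf 1_{\rm split}]$.

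Adding the two bounds with coefficients $\epsilon$ and $1-\epsilon$ gives, for $0\le\epsilon\le1$,

$$(1+\epsilon)L\ge\mathbb E_K\left[\mu(\Delta)\left(\mathbf 1_{\rm split}+\epsilon\,\mathbf 1_{\rm unsplit}\right)\right].\tag{22}$$

We choose

$$\epsilon=\min\left\{1,\ (1+t)e^{1/2-t/4}\right\}.\tag{23}$$

Let $m(T)=\mu(t)+\mu'(t)(T-t)$ be the tangent to $\mu$ at $t$. We check that the quantity averaged in Eq. (22) is at least $m(T)$.

For split pairs, and for all pairs when $\epsilon=1$, this follows from $\mu(\Delta)\ge\mu(T)\ge m(T)$. In the remaining case $t>2$ and $xx'\ge0$, so $\Delta\le T/2$. If $T\ge t+2$, Eq. (12) gives $m(T)\le0$. If $T<t+2$, it gives

$$m(T)\le(1+t)\mu(t)\le(1+t)e^{1/2-t/4}\mu(t/2+1)\le\epsilon\,\mu(\Delta).$$

Finally, $\mathbb E_Km(T)=\mu(t)$. Together with Eq. (15), this proves

$$\boxed{\ \frac{\mu(t)}{1+\epsilon}\le\inf L(0)\le\mu(t),\qquad \mu(t)\sim\sqrt{\frac\pi2}\,\frac{J}{\bar\sigma}\,e^{-\bar\sigma^2/2J^2}.\ }\tag{24}$$

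The two bounds never differ by more than a factor of two. At $\bar\sigma=10J$ they agree to better than one part in $10^8$. For wide beams, the optimal loss is thus that of Eq. (1) multiplied by $e^{-\sigma^2/2J^2}$.

## V. Angular jitter and diffraction

Very narrow lobes diffract, so we now give them a finite width and use the propagation model of Ref. [9]. The beam receives a Gaussian momentum kick $q$ of zero mean and variance $Q^2$. It then travels a distance $\ell_1$ to the mirror and $\ell_2$ to the detector, with wavenumber $k_0$. We keep the additive noise as well. The kick is not recorded, and no parameter is expanded.

Take the input beam to be

$$\psi=\frac{u_++u_-}{N},\qquad u_\pm(x)=(2\pi w^2)^{-1/4}e^{-(x\mp d)^2/4w^2}.\tag{25}$$

Here $N^2\ge2$, and the variance of the beam is at most $d^2+w^2$. We include $q$ and $\xi$ in the purification and work in the Heisenberg picture. With $\ell=\ell_1+\ell_2$, the step and the split detector are the operators

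$$S=\operatorname{sgn}\!\left[\hat x+\frac{\ell_1}{k_0}(\hat p+q)\right],\qquad Y=\operatorname{sgn}\!\left[\hat x+\frac{\ell}{k_0}(\hat p+q)+\xi\right].\tag{26}$$

By symmetry $\langle S\rangle=0$. Thus $b_\vartheta=(S\cos\vartheta+\sin\vartheta)\psi$ and $a_\vartheta=(\cos\vartheta-S\sin\vartheta)\psi$.

In Eq. (9), choose $f(y)=(\cos\vartheta-y\sin\vartheta)/(y\cos\vartheta+\sin\vartheta)$. Substituting $S=Y+(S-Y)$ gives

$$f(Y)b_\vartheta-a_\vartheta=(Y\cos\vartheta+\sin\vartheta)^{-1}(S-Y)\psi,$$

whether or not $S$ and $Y$ commute. Hence

$$L\le\frac{\|(S-Y)\psi\|^2}{1-|\sin2\vartheta|}.\tag{27}$$

This bound includes diffraction from the edge of the step, but it involves only the freely propagating lobes.

In the state $u_\pm$, both arguments in Eq. (26) are Gaussian with mean $\pm d$. Their variances are at most

$$\Sigma^2=J^2+w^2+\frac{\ell^2}{k_0^2}\left(Q^2+\frac1{4w^2}\right).\tag{28}$$

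Therefore $\|(S\mp1)u_\pm\|^2$ and $\|(Y\mp1)u_\pm\|^2$ are each at most $4\Pr(z>d/\Sigma)\le2e^{-d^2/2\Sigma^2}$. The triangle inequality applied to these four terms yields

$$\boxed{\ L(\phi)\le\frac{16\,e^{-d^2/2\Sigma^2}}{1-|\sin2\vartheta|}.\ }\tag{29}$$

The denominator equals one at $\phi=0$. It is at least $1/5$ for $|\phi|\le\kappa$, where $|\tan\vartheta|\le1/2$.

The choice $w^2=\ell/2k_0$ gives $\Sigma^2=J^2+(\ell Q/k_0)^2+\ell/k_0$. Additive noise, angular jitter, and diffraction thus enter through a single length. All three are suppressed exponentially throughout the inverse weak value regime.

## VI. Arbitrary readouts

The lower bounds of Sec. IV assume position detection. We now allow any measurement of the transverse mode after the noise, including mode sorting.

Write a displacement by $\zeta=(\xi,q)$ as $D(\zeta)=e^{i(q\hat x-\xi\hat p)}$, and let $V$ and $Y$ represent the readout alone. Displaying the unread label, Eq. (9) becomes

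$$L=\inf_f\mathbb E_\zeta\|r(\zeta)\|^2,\qquad r_e(\zeta)=f(Y)VD(\zeta)b_e-VD(\zeta)a_e,\tag{30}$$

with $\|r\|^2=\sum_e\|r_e\|^2$.

Define $K_{ee'}=|b_e\rangle\langle a_{e'}|-|a_e\rangle\langle b_{e'}|$. Because $f(Y)$ is Hermitian, the terms containing it cancel in the identity

$$\operatorname{Tr}\!\left[K_{ee'}D(\zeta')^\dagger D(\zeta)\right]=\langle VD(\zeta')b_{e'}|r_e(\zeta)\rangle-\langle r_{e'}(\zeta')|VD(\zeta)b_e\rangle.\tag{31}$$

This is the quantum version of Eq. (19), and its left side does not depend on the readout. A similar cancellation underlies Ozawa's uncertainty relation [18].

### A. Tilted mirror

Let $\psi$ be any beam with position and momentum variances $\sigma^2$ and $\sigma_p^2$ at a tilted mirror. The noise after the mirror is the additive displacement $\xi$. Free propagation commutes with this displacement and can be absorbed in $V$.

With a suitable origin, $a=\psi\cos kx/\cos\kappa$ and $b=\psi\sin kx/\sin\kappa$. Set $\zeta=(\xi+\delta,0)$ and $\zeta'=(\xi,0)$ in Eq. (31), and sum over $e=e'$. The sine subtraction formula gives

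$$\Gamma\equiv\frac{|\sin k\delta|\,|\langle\psi|e^{-i\delta\hat p}|\psi\rangle|}{\sin\kappa\cos\kappa}\le\|r(\zeta)\|+\|r(\zeta')\|.\tag{32}$$

Apply Eq. (20) with weights $g(\xi+\delta)$ and $g(\xi)$, and integrate over $\xi$. The result is $L\ge\Gamma^2\mu(\delta^2/4J^2)/4$.

Any random variable $X$ obeys $|\mathbb E\,e^{iuX}|^2\ge1-u^2\operatorname{Var}X$. Applied to $x$, this gives $\sin\kappa\cos\kappa\le k\sigma$. Applying it also to $p$ and using Eq. (12), we have for $\delta\le\min(1/\sigma_p,2J)$

$$L\ge\frac{\sin^2k\delta}{4k^2\sigma^2}\left(1-\delta^2\sigma_p^2\right)\left(1-\frac{\delta^2}{4J^2}\right).$$

At $\delta^2=2J^2/(1+4J^2\sigma_p^2)$, the product of the last two factors is at least $1/2$. Thus, for $\sqrt2\,kJ\le\pi$,

$$\boxed{\ L\ge\left(\frac{\sin(\sqrt2\,kJ)}{\sqrt2\,kJ}\right)^2\frac{J^2}{4\sigma^2\left(1+4J^2\sigma_p^2\right)}.\ }\tag{33}$$

The first factor is close to one when $kJ\ll1$. At bounded divergence, no beam shaping or readout behind a tilted mirror can then make the loss fall faster than $\sigma^{-2}$. This includes the free-space analog of the mode-ratio readout of Ref. [11]. The step attains Eq. (29) with bounded divergence, so changing the coupling is essential.

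### B. General coupling

If only $x$ is disturbed, a general coupling could store the signal in momentum. We therefore let the output beam suffer independent Gaussian displacements $\xi$ and $q$, with variances $J^2,Q^2>0$. For any phase mask, these are the two noises of Ref. [9] with $\ell_1=0$, because the kick commutes with the mask.

Define $\bar\sigma_p$ as in Eq. (5), with $p$ in place of $x$. The size of the beam in units of the noise is

$$\mathcal E=\frac{\bar\sigma^2}{2J^2}+\frac{\bar\sigma_p^2}{2Q^2}.\tag{34}$$

Let $A_{ee'}(\zeta)=\operatorname{Tr}[K_{ee'}D(\zeta)]$ and $|A|^2=\sum_{ee'}|A_{ee'}|^2$. Taking $\zeta'=-\zeta$ in Eq. (31) gives $|A(2\zeta)|^2\le2\|r(\zeta)\|^2+2\|r(-\zeta)\|^2$. Hence

$$\mathbb E_\zeta|A(2\zeta)|^2\le4L.\tag{35}$$

A small loss forces $A$ away from the origin, and we now show that $\mathcal E$ limits how far it can go. We use the Moyal identity [19],

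$$\int d\xi\,dq\,|\operatorname{Tr}(MD)|^2=2\pi\operatorname{Tr}M^\dagger M.$$

By orthonormality, $\sum K_{ee'}^\dagger K_{ee'}$ and $\sum K_{ee'}K_{ee'}^\dagger$ both equal $\sum_e(|a_e\rangle\langle a_e|+|b_e\rangle\langle b_e|)$. Thus $\int|A|^2=4\pi$.

The relations $[\hat x,D]=\xi D$ and $2\partial_qD=i(\hat xD+D\hat x)$ give, for each pair of labels,

$$\xi A=\operatorname{Tr}[(K\hat x-\hat xK)D],\qquad 2\partial_qA=i\operatorname{Tr}[(K\hat x+\hat xK)D].$$

The Moyal identity and the parallelogram law then yield

$$\int d\xi\,dq\left(\xi^2|A|^2+4|\partial_qA|^2\right)=16\pi\bar\sigma^2.\tag{36}$$

The same equation holds with $\xi$ and $q$ exchanged and with $\bar\sigma_p$ on the right.

Rescale by setting $F(\rho_1,\rho_2)=\sqrt{JQ/\pi}\,A(2J\rho_1,2Q\rho_2)$, so that $\int|F|^2=1$. With $\rho^2=\rho_1^2+\rho_2^2$ and $h=1/(8J^2Q^2)$, Eqs. (35) and (36) become

$$\int e^{-\rho^2/2}|F|^2\le8JQL,\qquad H[F]\equiv\int\left(\frac{\rho^2}{2}|F|^2+h|\nabla F|^2\right)=\mathcal E.\tag{37}$$

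Jensen's inequality now gives, for every beam, coupling, and readout,

$$\boxed{\ L\ge\frac{e^{-\mathcal E}}{8JQ}.\ }\tag{38}$$

Since this holds for all measurements, it bounds the quantum Fisher information. That quantity is additive over independent photons, so collective measurements obey the same limit.

### C. Approach to the quantum limit

Let $L_{\min}$ be the infimum of $L(0)$ over all designs and readouts of size $\mathcal E$. We fix $J$ and $Q$, let $\mathcal E$ grow, and write $C=(\mathcal E/J^2Q^2)^{1/3}$.

We use the Airy problem $-u''+vu=\alpha u$ on $v>0$, with $u(0)=0$. Its lowest eigenvalue is $\alpha\approx2.338$, with eigenfunction $\operatorname{Ai}(v-\alpha)$.

For an upper bound, take the step and a split detector in the mirror's image plane. Let the beam vanish for $|x|<d$, and outside this gap let

$$\psi\propto\operatorname{Ai}(v-\alpha),\qquad v=\frac{|x|-d}{c},\qquad c^3=\frac{J^2}{2Q^2d}.$$

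The modes $\psi$ and $S\psi$ have the same second moments, and the Airy equation gives $\langle v\rangle+c^2\langle p^2\rangle=\alpha$. Therefore

$$\mathcal E=\frac{d^2}{2J^2}+\alpha\left(\frac{d^2}{2J^4Q^2}\right)^{1/3}+\frac{c^2\langle v^2\rangle}{2J^2}.$$

The last term tends to zero, so $d^2/2J^2\ge\mathcal E-\alpha C-o(1)$. A photon is misassigned only if the noise carries it farther than $d$ toward the center. Equation (16) then gives

$$L_{\min}\le2e^{-d^2/2J^2}\le2e^{-\mathcal E+\alpha C+o(1)}.\tag{39}$$

For the lower bound, we keep the gradient term in Eq. (37). For any design write $8JQL=e^{-\Lambda}$, so that $\Lambda\le\mathcal E$. We may assume $\Lambda\ge\mathcal E-\alpha C$, since otherwise the bound we seek already holds.

Put $\rho_+^2=2(\Lambda-3\ln\mathcal E)$ and $\rho_-=\rho_+-1/\rho_+$. By Eq. (37), the weight of $|F|^2$ in the disk $\rho<\rho_+$ is at most $\mathcal E^{-3}$.

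Let $\eta(\rho)$ vanish below $\rho_-$, equal one above $\rho_+$, and be linear in between. Then $\|\eta F\|^2\ge1-\mathcal E^{-3}$ and $\|F\nabla\eta\|=O(1/\mathcal E)$. Since $\|\nabla F\|=O(\sqrt{\mathcal E})$, it follows that $H[\eta F]\le\mathcal E+o(1)$.

Along each ray put $u=\sqrt\rho\,\eta F$. Integration by parts gives

$$\int\rho\,d\rho\,|\partial_\rho(\eta F)|^2=\int d\rho\left(|u'|^2-\frac{|u|^2}{4\rho^2}\right).$$

We discard the angular derivative and use $\rho^2/2\ge\rho_-^2/2+\rho_-(\rho-\rho_-)$. Since $u(\rho_-)=0$, the rescaled Airy problem gives

$$H[\eta F]\ge\left[\frac{\rho_-^2}{2}+\alpha(h\rho_-^2)^{1/3}-\frac{h}{4\rho_-^2}\right]\|\eta F\|^2.$$

Here $\rho_-^2/2=\Lambda-O(\ln\mathcal E)$ and $(h\rho_-^2)^{1/3}=4^{-1/3}C+o(1)$. Hence $\Lambda\le\mathcal E-4^{-1/3}\alpha C+O(\ln\mathcal E)$. Combining this with Eq. (39),

$$\boxed{\ 4^{-1/3}\alpha C-O(\ln\mathcal E)\ \le\ \mathcal E+\ln L_{\min}\ \le\ \alpha C+O(1).\ }\tag{40}$$

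The step and a split detector therefore attain the optimal exponent $\mathcal E$, and also the order $\mathcal E^{1/3}$ of its first correction. Any other design can improve the coefficient of that correction by at most a factor $4^{1/3}$.

## VII. Conclusion

The loss of order $J/\sigma$ in inverse weak value phase detection can be made exponentially small at the same beam width, amplification, and postselection probability. This requires a two-lobed beam and a step in place of the mirror tilt. For position detection, the design is asymptotically optimal at the dark setting, and its narrow-lobe limit is exactly optimal on average over the phase. Under combined position and angular noise, no quantum readout improves its exponent.

The results carry over to frequency measurements in which the frequency enters only through the phase, such as the group delay method of Ref. [9]. The information is multiplied by $(\partial\phi/\partial\omega)^2$, and the fractional loss is unchanged.

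We have not determined the fixed-phase optimum within the factor $1+\epsilon$ of Eq. (24), or the exact coefficient in Eq. (40). The bounds concern a meter in one transverse dimension, and do not cover a signal stored in a variable that the noise leaves untouched, such as polarization. As in Ref. [9], we assume perfect visibility, no dark counts, and a known beam profile, which here includes the power balance of the lobes.
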